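# A short proof of the Hu–Wang existence theorem for the stochastic heat equation with rough noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Wang proved that the nonlinear stochastic heat equation on $\mathbb R$, with noise that is white in time and fractional in space of index $H\in(\frac14,\frac12)$, has a weak solution without the condition $\sigma(0)=0$. We give a short proof based on a single increment estimate. It needs no regularity of the initial datum and gives better Hölder exponents. We also show that the printed statement needs two corrections, and that the corrections we make are sharp.

## 1. Introduction

Fix $T>0$ and $H\in(\frac14,\frac12)$, and put $Q=[0,T]\times\mathbb R$. Let $W$ be the continuous centered Gaussian field with
$$E[W(t,x)W(s,y)]=\tfrac12(s\wedge t)\big(|x|^{2H}+|y|^{2H}-|x-y|^{2H}\big).$$
We study $\partial_tu=\partial_x^2u+\sigma(t,x,u)\dot W$ with $u(0,\cdot)=u_0$. Write
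$$G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t},\qquad U(t,\cdot)=G_t*u_0,\qquad U(0,\cdot)=u_0.$$
A *weak solution* is an adapted field $u$, on some filtered probability space carrying such a noise, that satisfies
$$u(t,x)=U(t,x)+\int_0^t\!\!\int_{\mathbb R}G_{t-s}(x-y)\,\sigma(s,y,u(s,y))\,W(ds,dy)\quad\text{a.s.}\tag{1}$$
for every $(t,x)\in Q$. Hölder continuity on $Q$ always refers to the parabolic distance
$$d\big((t,x),(t',x')\big)=|t-t'|^{1/2}+|x-x'|.$$
Thus "$\gamma$-Hölder" means exponent $\gamma/2$ in time and $\gamma$ in space.

### Previous results

Balan, Jolis and Quer-Sardanyons [BJQ] solved (1) for affine $\sigma$. Hu, Huang, Lê, Nualart and Tindel [HHLNT] proved well-posedness when $\sigma$ and $\sigma'$ are Lipschitz and $\sigma(0)=0$. They also remarked that their method gives weak existence for Lipschitz $\sigma$ and a class of bounded initial data.

Hu and Wang [HW] assume that $\sigma$ is continuous and
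$$|\sigma(t,x,u)|\le K(1+|u|),\qquad |\sigma(t,x,u)-\sigma(t,x,v)|\le K|u-v|.\tag{H1}$$
They use the probability density $\lambda(x)=c_H(1+x^2)^{H-1}$ and the norm $\|f\|_\lambda=(\int E|f|^p\lambda\,dx)^{1/p}$. Their space $\mathcal Z^p_{\lambda,0}$ is defined by finiteness of
$$\|f\|_\lambda+\Big(\int_{\mathbb R}\|f(\cdot+h)-f\|_\lambda^2\,|h|^{2H-2}dh\Big)^{1/2},$$
and $\mathcal Z^p_{\lambda,T}$ by boundedness of this quantity over $t\in[0,T]$. Their main theorem, [HW, Theorem 1.5], reads as follows.

> Assume (H1) and $u_0\in\mathcal Z^p_{\lambda,0}$ for some $p>6/(4H-1)$. Then there is a weak solution that is continuous on $Q$ and locally $\gamma$-Hölder on $Q$ for every $\gamma<H-3/p$.

Qian and Wang [QW] adapted this approach to the fractional Laplacian, obtaining the kernel decay estimates without Fourier analysis. Qian, Tong, Wang and Xiao [QTWX] take existence from [HW] and prove, among other things, moment Hölder bounds of order $H$ at positive times. Gerencsér [G] gave short proofs for analytically weak solutions on the torus, using the variational and $L^p$ theories, and left the whole line for future work. I know of no proof of the theorem above other than by the method of [HW].

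### Statement

The printed statement is false on two points. Counterexamples are in Section 7.

First, (H1) allows any continuous dependence on $x$, and then the integral in (1) need not exist. The proof in [HW] reduces to $\sigma=\sigma(u)$ "without loss of generality". We allow every $\sigma$ such that
$$|\sigma(t,x,u)-\sigma(t,y,u)|\le(1+|u|)\,\omega(|x-y|),\qquad\int_0^1\omega(h)^2h^{2H-2}dh<\infty,\tag{M}$$
for some nondecreasing $\omega:[0,\infty)\to[0,\infty)$. The case treated in [HW] is $\omega=0$. The integral condition cannot be weakened.

Second, $u$ can be continuous or Hölder up to $t=0$ only if $u_0$ is, and membership in $\mathcal Z^p_{\lambda,0}$ does not ensure the claimed regularity.

**Theorem 1.** *Let $\sigma$ be continuous and satisfy (H1) and (M). Let $p>1/H$ and $u_0\in X:=L^p(\mathbb R,e^{-|x|}dx)$. Then (1) has a weak solution $u$ with the following properties.*

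*(a) Almost surely, $u-U$ is locally $\gamma$-Hölder on $Q$ for every $\gamma<H-1/p$, and $u$ is locally $\gamma$-Hölder on $(0,T]\times\mathbb R$ for every $\gamma<H$.*

*(b) If $u_0$ is continuous, then $u$ is continuous on $Q$. If $u_0$ is locally $\gamma$-Hölder with $\gamma<H-1/p$, then $u$ is locally $\gamma$-Hölder on $Q$.*

*(c) If $u_0\in\mathcal Z^p_{\lambda,0}$, then $u\in\mathcal Z^p_{\lambda,T}$.*

We have $\mathcal Z^p_{\lambda,0}\subset X$ and $6/(4H-1)>1/H$. So Theorem 1 contains the Hu–Wang theorem with these two unavoidable corrections. It also enlarges the class of data and improves $H-3/p$ to $H-1/p$. Random initial data are covered in Section 6. We do not treat the separate results of [HW] on uniqueness and on additive noise.

### What is simpler

The difficulty is that the norm of the integrand in (1) is nonlocal in space. In [HW], increments of the product $G\cdot\sigma(u)$ are estimated by the product rule at all distances. This creates kernels with polynomial tails, which must then be matched against $\lambda$.

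We use regularity only below the natural length scale, and the triangle inequality above it. The Gaussian decay is then never lost. Our weight solves the heat equation, so it passes through the estimate by the semigroup identity.

| Step | In [HW] | Here |
|---|---|---|
| Kernel and weight | six lemmas, with oscillatory integrals | mean value theorem, scaling, semigroup identity |
| Path regularity | factorization method, four estimates | one increment estimate |
| A priori bound | two coupled norms, fractional Gronwall lemma | the same increment estimate |
| Approximation | mollified noise and a Picard limit | delayed kernel, solved in finitely many steps |

Several ingredients are borrowed. The envelopes of Section 3 are modeled on Hajłasz's pointwise definition of Sobolev spaces [Ha]. Pointwise moment bounds for this noise appear in [BJQ] and [HHLNT]. For nonnegatively correlated noise, moments are compared with the heat flow of the initial datum in [CD] and [Hu]. The exponential time weight, the delay and the compactness argument are classical devices of Bielecki, Tonelli and Skorokhod.

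## 2. Standard tools

Put $\beta=\frac12-H$, so that $\beta<\frac14<H$. Write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, where $q\ge2$.

**The stochastic integral** (see [HHLNT, Section 2 and Proposition 3.2]). Let $\mathcal H$ be the completion of the step functions under
$$\|f\|_{\mathcal H}^2=c\iint\frac{|f(y)-f(y')|^2}{|y-y'|^{1+2\beta}}\,dy\,dy'=c'\int|\hat f(\xi)|^2|\xi|^{2\beta}d\xi,\tag{2}$$
where $c,c'$ depend only on $H$. This is a separable Hilbert space, and it contains every $f\in L^2(\mathbb R)$ for which (2) is finite.

Suppose that $W$ is adapted and that its increments after time $t$ are independent of $\mathcal F_t$. The integral $I(g)=\iint g\,dW$ is defined for predictable $g$ with
$$N(g)^2:=E\int_0^T\|g_s\|_{\mathcal H}^2\,ds<\infty,$$
and $\|I(g)\|_2=N(g)$. The Burkholder–Davis–Gundy and Minkowski inequalities give
$$\|I(g)\|_q^2\le C\int_0^T[g_s]^2ds,\qquad [f]^2:=\iint\frac{\|f(y)-f(y')\|_q^2}{|y-y'|^{1+2\beta}}\,dy\,dy'.\tag{3}$$

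**Kolmogorov's criterion** [K, Theorems 1.4.1 and 1.4.7]. Suppose that $\|Z(a)-Z(a')\|_q\le C\,d(a,a')^\gamma$ on a compact rectangle, with $\gamma q>3$. Then $Z$ has a version that is Hölder there of every order less than $\gamma-3/q$. A family of continuous fields that vanish at $t=0$ and satisfy such a bound uniformly on each compact rectangle of $Q$ is tight in $C(Q)$, with the topology of locally uniform convergence.

We also use the theorems of Prokhorov and Skorokhod.

## 3. Envelopes

Constants $C$ may depend on $H,T,K,\omega$ and the exponents in use, but not on $u_0$. Put
$$\rho(h)=h^{1/4}+\omega(\sqrt T\,h).$$
By (M) and $\beta<\frac14$, we have $\int_0^1\rho(h)^2h^{-1-2\beta}dh<\infty$.

Fix $q$. Let $f$ be a measurable random field on $\mathbb R$, let $m\ge0$ be a function, and let $r>0$. We write $f\prec_r m$, and call $m$ an *envelope* of $f$, if for all $y,y'$
$$\|f(y)\|_q\le m(y),\qquad\|f(y)-f(y')\|_q\le\big(m(y)+m(y')\big)\,\rho\big(|y-y'|/\sqrt r\big).$$
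When $|y-y'|\ge\sqrt r$, the second inequality follows from the first. Envelopes add, and they remain valid when $r$ is decreased.

**Lemma 2.** *Let $f\prec_r m$.*

*(i) $[f]^2\le Cr^{-\beta}\int m^2$.*

*(ii) If $k$ is deterministic and $k\prec_r\kappa$, then $kf\prec_r3\kappa m$.*

*(iii) If $r\le T$, then $\sigma(s,\cdot,f(\cdot))\prec_rC(1+m)$ for every $s$.*

*Proof.* (i) The two defining inequalities give
$$\|f(y)-f(y')\|_q^2\le2\big(m(y)^2+m(y')^2\big)\min\big\{1,\rho(|y-y'|/\sqrt r)\big\}^2.\tag{4}$$
Integrate against $|y-y'|^{-1-2\beta}$ and substitute $y-y'=\sqrt r\,h$.

(ii) By symmetry assume $m(y)\le m(y')$. Write the increment of $kf$ as
$$(k(y)-k(y'))f(y)+k(y')(f(y)-f(y')).$$
Its norm is at most $\rho(|y-y'|/\sqrt r)$ times
$$(\kappa(y)+\kappa(y'))m(y)+\kappa(y')(m(y)+m(y'))\le\kappa(y)m(y)+3\kappa(y')m(y').$$

(iii) This follows from (H1), (M) and $\omega(h)\le\rho(h/\sqrt r)$. ∎

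The envelopes we need are
$$w_t=(1+G_t*u_0^2)^{1/2},\qquad\kappa_r=r^{-1/4}G_r^{1/2}.$$
The semigroup property gives the identity
$$\int\kappa_{t-s}(x-y)^2\,w_s(y)^2\,dy=(t-s)^{-1/2}\,w_t(x)^2.\tag{5}$$
For $|x|\le L$ and $0<t\le T$ we have $G_t(x-y)\le t^{-1/2}e^{T+L-|y|}$. Since $p>2$, Jensen's inequality yields
$$w_t(x)^2\le1+\big(G_t*|u_0|^p(x)\big)^{2/p}\le C_L\big(1+\|u_0\|_X^2\big)\,t^{-1/p}.\tag{6}$$

For $\varepsilon\ge0$ define the *delayed kernel*
$$G_r^\varepsilon=(1-\varepsilon/r)_+\,G_r\quad(r>0),\qquad G_r^\varepsilon=0\quad(r\le0).$$
It vanishes for $r\le\varepsilon$, and $G^0=G$.

**Lemma 3.** *The following hold for $r\in(0,T]$, uniformly in $\varepsilon\geq 0$.*

*(i) $U(r,\cdot)\prec_rw_r$.*

*(ii) $G_r^\varepsilon\prec_rC\kappa_r$.*

*(iii) If $\tau\ge0$ and $\delta:=\sqrt\tau+|h|\le\sqrt r/2$, then $G_r^\varepsilon-G_{r-\tau}^\varepsilon(\cdot+h)\prec_rC\delta r^{-1/2}\kappa_r$.*

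*Proof.* (i) By Cauchy–Schwarz, $|U(r,\cdot)|\le w_r$, and for $|h|\le\sqrt r$,
$$|U(r,y+h)-U(r,y)|^2\le w_r(y)^2\int\frac{(G_r(\xi+h)-G_r(\xi))^2}{G_r(\xi)}\,d\xi=w_r(y)^2\big(e^{h^2/2r}-1\big).$$
The last factor is at most $h^2/r\le\rho(|h|/\sqrt r)^2$.

(ii), (iii) Parabolic scaling reduces both claims to $r=1$, with $\varepsilon/r$ in place of $\varepsilon$. For $\theta\in[\frac34,1]$, the factor $(1-\varepsilon/\theta)_+$ lies in $[0,1]$ and is $\frac43$-Lipschitz in $\theta$. For such $\theta$ and $|h|\le\frac12$, the function $G_\theta(y+h)$ and its derivatives of order at most two are $O(e^{-y^2/6})$. Hence both
$$k=G_1^\varepsilon\qquad\text{and}\qquad k=\delta^{-1}\big(G_1^\varepsilon-G_{1-\tau}^\varepsilon(\cdot+h)\big)$$
satisfy $|k|+|k'|\le Ce^{-y^2/6}$. Since $\kappa_1$ is a multiple of $e^{-y^2/8}$, the mean value theorem for $|y-y'|\le1$ gives $k\prec_1C\kappa_1$. ∎

## 4. The increment estimate

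Fix $q>3/(H-1/p)$. For $b\ge1$, let $\mathcal B$ be the set of continuous adapted fields $z$ on $Q$ such that
$$z(0,\cdot)=0,\qquad z(s,\cdot)\prec_se^{bs}w_s\quad(0<s\le T).\tag{7}$$
For $z\in\mathcal B$ put $v_s(y)=\sigma\big(s,y,U(s,y)+z(s,y)\big)$ and
$$\Gamma_\varepsilon z(t,x)=\int_0^t\!\!\int_{\mathbb R} G^\varepsilon_{t-s}(x-y)\,v_s(y)\,W(ds,dy).$$
Equation (1) says that $z=u-U$ is a fixed point of $\Gamma_0$.

For $0<\gamma<H$ define $R_\gamma(t,x)=t^{(H-\gamma)/2}w_t(x)$ for $t>0$, and $R_\gamma(0,x)=0$. By (6), $R_\gamma$ is locally bounded on $(0,T]\times\mathbb R$. For $\gamma=H-1/p$ it is locally bounded on all of $Q$.

**Proposition 4.** *There is $b$ such that $\Gamma_\varepsilon$ maps $\mathcal B$ into itself for every $\varepsilon\ge0$. Moreover, for $0<\gamma<H$, the field $Z=\Gamma_\varepsilon z$ satisfies*
$$\|Z(a)-Z(a')\|_q\le C\,d(a,a')^\gamma\big(R_\gamma(a)+R_\gamma(a')\big),\qquad a,a'\in Q,\tag{8}$$
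*uniformly in $\varepsilon$ and $z\in\mathcal B$.*

*Proof.* Until $b$ is chosen, constants do not depend on it. By Lemmas 3(i) and 2(iii), $v_s\prec_sCe^{bs}w_s$.

Let $a=(t,x)$ and $g_s=G^\varepsilon_{t-s}(x-\cdot)v_s$. For $0<s<t$, Lemmas 3(ii) and 2(ii) give
$$g_s\prec_{s\wedge(t-s)}Ce^{bs}\kappa_{t-s}(x-\cdot)\,w_s.\tag{9}$$
By Lemma 2(i) and (5),
$$[g_s]^2\le CF_s(a),\qquad F_s(a):=e^{2bs}\,(t-s)^{-1/2}\,\big(s\wedge(t-s)\big)^{-\beta}\,w_t(x)^2.$$
This is integrable over $s\in(0,t)$, so $Z(a)=I(g)$ is well defined.

Let $a'=(t',x')$ with $t'\le t$, let $g'$ be its integrand, and put $\delta=d(a,a')$. There are two cases.

- If $t-s\ge4\delta^2$, the same argument with Lemma 3(iii) gives $[g_s-g'_s]^2\le C\delta^2(t-s)^{-1}F_s(a)$.
- If $t-s<4\delta^2$, then also $t'-s<4\delta^2$, and we use $[g_s-g'_s]^2\le2[g_s]^2+2[g'_s]^2$.

In both cases
$$[g_s-g'_s]^2\le C\delta^{2\gamma}\Big((t-s)^{-\gamma}F_s(a)+(t'-s)^{-\gamma}F_s(a')\Big),$$
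where the second term is omitted for $s\ge t'$.

Let $\eta\ge0$ satisfy $\gamma+\eta<H$. Use $e^{2bs}\le e^{2bt}(b(t-s))^{-\eta}$ and rescale $s$ by $t$ to get
$$\int_0^t(t-s)^{-\gamma}F_s(a)\,ds\le Cb^{-\eta}e^{2bt}\,t^{H-\gamma-\eta}\,w_t(x)^2.$$
The integral converges because $\frac12+\beta+\gamma+\eta<1$. Now (3) gives
$$\|Z(a)-Z(a')\|_q\le Cb^{-\eta/2}e^{bt}\,\delta^\gamma\big(R_{\gamma+\eta}(a)+R_{\gamma+\eta}(a')\big).\tag{10}$$

Take $\gamma=\frac14$ and $\eta=\frac12(H-\frac14)>0$. Apply (10) first with $a'=(0,x)$, where $Z(a')=0$, and then with $a'=(t,x')$. Since $|h|^{1/4}\le T^{1/8}\rho(|h|/\sqrt t)$, we obtain
$$Z(t,\cdot)\prec_tCb^{-\eta/2}e^{bt}w_t.$$
Choose $b$ so that $Cb^{-\eta/2}\le1$. Then $Z$ satisfies (7).

With $b$ fixed, (10) with $\eta=0$ is (8). By (8) with $\gamma=H-1/p$ and Kolmogorov's criterion, $Z$ has a continuous version. Hence $Z\in\mathcal B$. ∎

## 5. Existence and part (a)

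**Step 1: approximate solutions.** Let $\varepsilon=T/n$. If two elements of $\mathcal B$ agree up to time $t$, their images under $\Gamma_\varepsilon$ agree up to time $t+\varepsilon$. By induction, the iterates $\Gamma_\varepsilon^j0$ and $\Gamma_\varepsilon^{j+1}0$ agree up to time $j\varepsilon$. Therefore $z_n:=\Gamma_{T/n}^n0$ satisfies
$$z_n=\Gamma_{T/n}z_n.$$
The definition of $z_n$ does not involve $q$ or $b$. So $z_n$ satisfies (7) and (8) for every large $q$, with $b=b(q)$, uniformly in $n$.

**Step 2: compactness.** By (8) with $\gamma=H-1/p$, the pairs $(z_n,W)$ are tight in $C(Q)^2$. Along a subsequence, Skorokhod's theorem gives copies $(z_n,W_n)$ on a new probability space that converge almost surely to some $(z,\widetilde W)$.

On the original space, the increments of $W$ after time $t$ are independent of $(z_n,W)$ up to time $t$. Independence is preserved by convergence in law. Hence $\widetilde W$ is a noise in the sense of Section 2 for the completed filtration generated by $(z,\widetilde W)$.

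By Fatou's lemma, $z$ satisfies (7) and (8) for every large $q$. Put $u=U+z$. Since $U$ is smooth for $t>0$, Kolmogorov's criterion with $q\to\infty$ gives (a).

**Step 3: convergence of the integrands.** Fix $(t,x)$ with $t>0$, and set
$$g_s^n(y)=G^{T/n}_{t-s}(x-y)\,\sigma\big(s,y,(U+z_n)(s,y)\big),\qquad g_s(y)=G^0_{t-s}(x-y)\,\sigma\big(s,y,u(s,y)\big).$$
For each $s>0$ and $y$, we have $g_s^n(y)\to g_s(y)$ almost surely. These variables are bounded in $L^q$ with $q>2$, so they also converge in $L^2$.

The fields $g^n_s-g_s$ have a common envelope of the form (9). Thus (4) provides a majorant, independent of $n$, for the integrand of the triple integral $N(g^n-g)^2$. The integral of this majorant is at most $C\int_0^tF_s(t,x)\,ds<\infty$. By dominated convergence,
$$N(g^n-g)\to0.\tag{11}$$

**Step 4: the equation.** Choose an orthonormal basis $(e_k)$ of $\mathcal H$ consisting of step functions. With $J_j=(jT/\ell,(j+1)T/\ell]$, define
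$$\Pi_\ell f=\sum_{j=1}^{\ell-1}\sum_{k=1}^{\ell}\Big(\frac\ell T\int_{J_{j-1}}\langle f_s,e_k\rangle_{\mathcal H}\,ds\Big)\,\mathbf 1_{J_j}\otimes e_k.$$
The operators $\Pi_\ell$ are contractions of $L^2([0,T];\mathcal H)$. They converge strongly to the identity, as one checks on continuous $f$.

If $f$ is predictable, then $\Pi_\ell f$ is an elementary process. Its integral against $W$, which we denote by $S_\ell(f,W)$, is a finite linear combination of the coefficients above multiplied by increments of $W$.

The isometry and the fixed point equation give
$$E\big|z_n(t,x)-S_\ell(g^n,W_n)\big|^2=N(g^n-\Pi_\ell g^n)^2.$$
Indeed, this holds on the original space, and both sides depend only on the law of $(z_n,W_n)$.

By (11), $S_\ell(g^n,W_n)\to S_\ell(g,\widetilde W)$ in probability as $n\to\infty$. Fatou's lemma and (11) yield
$$E\big|z(t,x)-S_\ell(g,\widetilde W)\big|^2\le N(g-\Pi_\ell g)^2.$$
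Letting $\ell\to\infty$ gives $z(t,x)=\iint g\,d\widetilde W$, which is (1). ∎

## 6. Parts (b) and (c), and random data

**Proof of (b).** By (a), it suffices to consider $U$ on $[0,T]\times[-L,L]$. Use a smooth cutoff to write $u_0=f+f_1$, where $f$ has compact support and $f_1=0$ on $[-L-1,L+1]$.

The heat flow of $f_1$ is smooth on this rectangle up to $t=0$. The heat flow of $f$ is $E f(x+\sqrt{2t}\,\xi)$, with $\xi$ standard normal. This is continuous if $f$ is continuous, and $\gamma$-Hölder for $d$ if $f$ is $\gamma$-Hölder. ∎

**Proof of (c).** Let $\nu$ be a symmetric measure of mass at most $C$ whose density is at most $C\lambda(h)$ for $|h|\ge1$. Then
$$\nu*\lambda\le C\lambda.\tag{12}$$
Indeed, for $|h|\le1+|x|/2$ we have $\lambda(x-h)\le C\lambda(x)$. For the remaining $h$, the density of $\nu$ is at most $C\lambda(x)$.

Apply (12) to $\nu(dh)=G_t(h)\,dh$ with $t\le T$. Jensen's inequality gives
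$$\|G_t*f\|_\lambda\le C\|f\|_\lambda,\qquad\|w_t\|_\lambda\le C(1+\|u_0\|_\lambda).$$
Convolution commutes with translations, so $U\in\mathcal Z^p_{\lambda,T}$.

By (7), and by (8) with $\gamma=\frac14$ and $q\ge p$, we have $\|z(t,x)\|_p\le Cw_t(x)$ and
$$\|z(t,x+h)-z(t,x)\|_p\le C(1\wedge|h|)^{1/4}\big(w_t(x)+w_t(x+h)\big).$$
The measure $\nu(dh)=(1\wedge|h|)^{1/2}|h|^{2H-2}dh$ is finite because $H>\frac14$, and (12) applies to it. By Jensen's inequality,
$$\int\|w_t(\cdot+h)\|_\lambda^2\,\nu(dh)\le C\Big(\int\|w_t(\cdot+h)\|_\lambda^p\,\nu(dh)\Big)^{2/p}\le C\|w_t\|_\lambda^2.$$
Hence $z\in\mathcal Z^p_{\lambda,T}$. ∎

**Random initial data.** In [HW] the filtration is generated by $W$, so $u_0$ is deterministic, but [QTWX] uses the theorem for random $u_0$. Theorem 1 also holds when $u_0$ is a random element of $X$ independent of $W$. The weak solution then starts from a copy of $u_0$.

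To see this, treat each event $\{j\le\|u_0\|_X<j+1\}$ separately under the conditional probability, and take the weighted disjoint union of the resulting spaces at the end. We may thus assume that $\|u_0\|_X$ is bounded.

Include $u_0$ in $\mathcal F_0$, and read $\|\cdot\|_q$ as the conditional norm given $u_0$. Inequality (3) holds for this norm, so Sections 3 and 4 apply as written. The constants $C$ and $b$ do not depend on $u_0$. By (6), the bounds used in Kolmogorov's criterion therefore hold unconditionally as well.

In Step 2 use the triples $(u_0,z_n,W)$. The conditional moment bounds pass to the limit by Fatou's lemma, tested against bounded continuous functions $\phi(u_0)\ge0$. Step 3 stands because $U(s,y)$ is continuous in $u_0\in X$, the variable $w_s(y)$ is bounded, and the expectation of the majorant does not depend on $n$. Step 4 and the proofs of (b) and (c) are unchanged.

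## 7. The two corrections are necessary

This section is not used in the proof of Theorem 1.

**Dependence on $x$.** Let
$$\sigma(t,x,u)=f(x)=\sum_{k\in\mathbb Z}a_k\cos(2^kx),\qquad a_k\ge0,\quad\sum_k a_k<\infty.$$
Then $\sigma$ is continuous and satisfies (H1). The Fourier transform of $G_rf$ is a sum of nonnegative Gaussians, and it is at least $\frac12a_ke^{-r}$ on $[2^k,2^k+1]$. By (2),
$$\|G_rf\|_{\mathcal H}^2\ge\tfrac14c'e^{-2r}\sum_{k\ge0}4^{\beta k}a_k^2.\tag{13}$$
Take $a_k=2^{-\beta k}\mathbf 1_{k\ge0}$. Then the right side is infinite for every $r>0$. The integral in (1) is undefined at $x=0$, so there is no weak solution.

The same failure occurs for *every* bounded, continuous, concave modulus $\omega$ with $\omega(0)=0$ for which the integral in (M) diverges. Such a modulus can be written as
$$\omega(h)=\int_0^\infty\min(1,h\xi)\,\mu(d\xi)$$
with $\mu$ a finite measure. Take $a_k=\frac12\mu([2^k,2^{k+1}))$. Then $|f(x+h)-f(x)|\le\omega(|h|)$, and
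$$2^{\beta j}\omega(2^{-j})\le4\sum_k\big(2^{\beta k}a_k\big)\,2^{\beta(j-k)}\min(1,2^{k-j}).$$
The right side is a convolution with a summable sequence. If the sum in (13) were finite, Young's inequality would give $\sum_{j\ge0}4^{\beta j}\omega(2^{-j})^2<\infty$, and the integral in (M) would converge. So (13) is infinite and there is no solution.

**Regularity at $t=0$.** The condition $p>6/(4H-1)$ is equivalent to $\beta<H-3/p$. Choose $\beta<\alpha<\gamma<H-3/p$ and put $u_0(x)=\min(|x|^\alpha,1)$. This function is bounded and $\alpha$-Hölder, so it lies in $\mathcal Z^p_{\lambda,0}$. It is not $\gamma$-Hölder at the origin, so no solution is locally $\gamma$-Hölder on $Q$.

Even continuity can fail. The function $\mathbf 1_{[0,1]}$ lies in $\mathcal Z^p_{\lambda,0}$ when $\beta<1/p$, for example when $H=0.45$ and $p=8$. Since $u(0,\cdot)=u_0$, the conditions on $u_0$ in Theorem 1(b) are necessary as well as sufficient.
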